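# Compressible Navier–Stokes flow past tiny holes: the sharp size threshold and the failure of Brinkman's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unsteady barotropic Navier–Stokes system in a three-dimensional domain with $\varepsilon$-separated holes of size $\varepsilon^\alpha$ and pressure $p\sim\rho^\gamma$. We prove that the holes disappear in the limit for all $\alpha>3$ and $\gamma\ge3$. At the critical size $\alpha=3$, for $\gamma>3$, we prove convergence to the compressible system with a friction force. Wherever there is moving fluid among the holes, this friction is nonzero but strictly weaker than the Stokes–Brinkman friction. For well-prepared data and a classical limit solution we also treat all $\gamma>2$, with a rate.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain and $Q=(0,T)\times\Omega$. Let $\varepsilon\to0$ along a sequence. Let $B(x_k,\varepsilon)\subset\Omega$, $k\in I_\varepsilon$, be disjoint balls. The domain $\Omega_\varepsilon$ is obtained from $\Omega$ by removing an arbitrary compact subset of each $\overline B(x_k,a)$, where $a=a_\varepsilon$. Put
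$$\sigma_\varepsilon=a/\varepsilon^3 .$$
In $\Omega_\varepsilon$, with no-slip boundary conditions, we consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u)+\rho f.\tag{1}$$
Here $f\in L^\infty(Q)$ and
$$\mathbb S(\nabla u)=\mu\big(\nabla u+\nabla u^T-\tfrac23\operatorname{div}u\,\mathbb I\big)+\eta\operatorname{div}u\,\mathbb I,\qquad \mu>0,\quad\eta\ge0,\quad \nu:=\tfrac43\mu+\eta .$$
The pressure satisfies $p\in C([0,\infty))\cap C^2((0,\infty))$, $p(0)=0$, $p'>0$, and $p'(\rho)/\rho^{\gamma-1}\to p_\infty>0$ as $\rho\to\infty$. Set $H(\rho)=\rho\int_1^\rho p(z)z^{-2}dz$.

A *finite energy weak solution* with data $(\rho_0,m_0)$ is a pair with $0\le\rho\in L^\infty_tL^\gamma_x$ and $u\in L^2_tH^1_0$, always extended by zero, such that:

- the continuity equation holds weakly on $[0,T)\times\mathbb R^3$;
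- the momentum equation holds weakly on $[0,T)\times\Omega_\varepsilon$;
- for a.e. $\tau$,
$$\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big)(\tau)+\int_0^\tau\!\!\int\mathbb S(\nabla u):\nabla u\le\int\Big(\frac{|m_0|^2}{2\rho_0}+H(\rho_0)\Big)+\int_0^\tau\!\!\int\rho f\cdot u .$$

Throughout, $(\rho_\varepsilon,u_\varepsilon)$ is any such solution in $\Omega_\varepsilon$. In Theorems A and B we assume
$$\rho_{0\varepsilon}\to\rho_0\ \text{in }L^\gamma,\qquad m_{0\varepsilon}\rightharpoonup m_0\ \text{in }L^1,\qquad\int\frac{|m_{0\varepsilon}|^2}{\rho_{0\varepsilon}}\to\int\frac{|m_0|^2}{\rho_0}<\infty.\tag{2}$$
The statements in [LS, OP] list only weak convergence of $\rho_{0\varepsilon}$. Compactness of the density requires the absence of initial oscillations, so we assume strong convergence, as in [OW].

### 1.2 Previous results

Let $a=\varepsilon^\alpha$. For incompressible fluids the holes disappear if $\alpha>3$. If $\alpha=3$ they produce Brinkman's friction, given by the Stokes resistance matrix [Al, FNN].

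For (1), Lu and Schwarzacher [LS] proved that the holes disappear if $\gamma>6$ and $\alpha>3(2\gamma-3)/(\gamma-6)$. The best result known to me is that of Oschmann and Pokorný [OP], who require
$$\gamma>3,\qquad\alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.\tag{3}$$
This threshold tends to infinity as $\gamma\downarrow3$. The 2026 extension to two-phase fluids [OW] also assumes (3).

Höfer, Nečasová and Oschmann [HNO] list the range $1<\alpha\le3$ as completely open. Brinkman's law has been derived from compressible equations in combination with a low Mach number limit [BO, BLMO].

### 1.3 New results

**Theorem A (all subcritical sizes).** *Let $\gamma\ge3$ and $\sigma_\varepsilon\to0$, and assume (2). Along a subsequence,*
$$\rho_\varepsilon\to\rho\ \text{ in }L^q(Q)\ \ (1\le q<\gamma),\qquad u_\varepsilon\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0(\Omega)),\tag{4}$$
*and $(\rho,u)$ is a finite energy weak solution of (1) in $\Omega$ with data $(\rho_0,m_0)$. In particular this holds for every $\alpha>3$.*

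For the critical case, let $K\subset\overline B_1$ be the closure of a nonempty open set of class $C^2$, with $D=\mathbb R^3\setminus K$ connected. Define
$$\mathcal H=\{w\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3):\nabla w\in L^2,\ w=0\text{ on }K\},$$
$$\mathfrak a(v,w)=\int\mathbb S(\nabla v):\nabla w,\qquad\|w\|^2=\mathfrak a(w,w).$$
Each $w\in\mathcal H$ has a unique $w_\infty\in\mathbb R^3$ with $w-w_\infty\in L^6$. For $e\in\mathbb R^3$, minimize $\|w\|^2$ subject to $w_\infty=e$. Denote the minimum by

- $\mathcal C_L(e)=e\cdot M_Le$ if there is no further constraint (Lamé resistance);
- $\mathcal C_+(e)$ under the constraint $\operatorname{div}w\ge0$;
- $\mathcal C_S(e)=e\cdot M_Se$ under the constraint $\operatorname{div}w=0$ (Stokes resistance).

The matrices $M_L\le M_S$ are symmetric and positive definite.

**Theorem B (critical size).** *Let $\gamma>3$ and assume (2). Let the holes be $x_k+aK$, with $\sigma_\varepsilon\to\sigma\in(0,\infty)$ and $a\sum_k\delta_{x_k}\rightharpoonup n\,dx$. Along a subsequence (4) holds, and $(\rho,u)$ is a weak solution in $\Omega$, with data $(\rho_0,m_0)$, of the continuity equation and*
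$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+F=\operatorname{div}\mathbb S(\nabla u)+\rho f.\tag{5}$$
*The force $F\in L^2(Q)$ satisfies, a.e. on $\{\rho>0\}$,*
$$n\,\mathcal C_L(u)\le F\cdot u\le n\,\mathcal C_+(u),\qquad|F-nM_Lu|\le n\,|M_S-M_L|\,|u|.\tag{6}$$
*Moreover, $\mathcal C_+(e)<\mathcal C_S(e)$ for all $e\neq0$. For $K=\overline B_1$, a.e. on $\{\rho>0\}$,*
$$\frac{2\nu}{2\nu+\mu}\,6\pi\mu n|u|^2\ \le\ F\cdot u\ \le\ \frac{8\nu}{8\nu+\mu}\,6\pi\mu n|u|^2.\tag{7}$$

The convergence of $a\sum\delta_{x_k}$ to some $n\in L^\infty$ always holds along a subsequence. Brinkman's law would read $F=nM_Su$, which is $6\pi\mu nu$ for balls. For $\eta=0$ the factors in (7) are $8/11$ and $32/35$.

Suppose $n>0$, as for periodic holes, and $m_0\not\equiv0$. Then $\rho u\not\equiv0$, so the limit solves neither (1) nor the compressible Brinkman system. In particular, **the size condition in Theorem A is sharp** for every $\gamma>3$.

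**Theorem C ($\gamma>2$, with a rate).** *Let $\gamma>2$. Let $(r,V)\in C^1(\overline Q)$, with $\nabla^2V\in C(\overline Q)$, $r>0$ and $V|_{\partial\Omega}=0$, solve (1) in $\Omega$. Put*
$$E_\varepsilon(t)=\int_\Omega\tfrac12\rho_\varepsilon|u_\varepsilon-V|^2+H(\rho_\varepsilon|r),\qquad H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r),$$
*and $\delta_\varepsilon=E_\varepsilon(0)+\sigma_\varepsilon$. If $\delta_\varepsilon\to0$ and $a^{\gamma-3}\delta_\varepsilon\to0$, then for small $\varepsilon$*
$$\operatorname*{ess\,sup}_{(0,T)}E_\varepsilon+\int_0^T\|u_\varepsilon-V\|_{H^1}^2\le C\delta_\varepsilon .$$
*If the data are the restrictions of $(r,rV)(0)$ to $\Omega_\varepsilon$, this applies whenever $\alpha>\max\{3,3/(\gamma-2)\}$, and the bound is $C\varepsilon^{\alpha-3}$.*

I do not treat arbitrary data for $\gamma<3$, and Theorem B bounds $F$ without determining it. The auxiliary $L^{5\gamma/3-1}$ density bound of [LS, OP] is neither used nor claimed.

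**Method.** Theorem A rests on estimating the convective term hole by hole, on a shell selected by Hardy's inequality and the pigeonhole principle. Theorem B rests on two properties of the pressure rescaled around a hole: it is nonnegative and square integrable, and it does no work on average. The Stokes pressure, by contrast, changes sign.

Divergence-correcting cut-offs go back to Tartar and Allaire [Al]; see [DFL, Br, OP] for compressible fluids. The density compactness argument is that of [Li, FNP].

## 2. Tools

### 2.1 Standard results

**(T1) Renormalization** (DiPerna–Lions; see [Li, NS]). Let $\rho\in L^\infty_tL^3_x$ and $u\in L^2_tH^1_x$ have bounded support and solve the continuity equation on $\mathbb R^3$. For $\beta\in C^1([0,\infty))$ with $|\beta|+\rho|\beta'|\le C(1+\rho)$,
$$\partial_t\beta(\rho)+\operatorname{div}(\beta(\rho)u)+(\rho\beta'(\rho)-\beta(\rho))\operatorname{div}u=0 .$$
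Also $\int\rho\log\rho\,\big|_0^\tau=-\int_0^\tau\!\int\rho\operatorname{div}u$.

**(T2) Bogovskiĭ's operator** [Ga, FN]. On a bounded Lipschitz domain $\mathcal O$ there is a linear right inverse $\mathcal B_{\mathcal O}$ of the divergence on mean-zero functions. It preserves $C_c^\infty$ and is bounded $W_0^{j,q}\to W_0^{j+1,q}$ for $j\ge0$ and $1<q<\infty$. It satisfies $\|\mathcal B_{\mathcal O}g\|_q\le C\|g\|_{(W^{1,q'})^*}$.

**(T3) Elliptic regularity** [Ga, NS]. On bounded $C^2$ domains, the Dirichlet problems for the Lamé system and for the Stokes system with prescribed divergence satisfy the $W^{1,q}$ estimates, $1<q<\infty$. For $L^2$ forces (and zero divergence in the Stokes case), the velocity is bounded in $H^2$ and the Stokes pressure in $H^1$.

**(T4) Commutator lemma** [FNP, FN]. Let $\mathsf R_{ij}=\partial_i\partial_j\Delta^{-1}$. If $g_\varepsilon\rightharpoonup g$ in $L^{q_1}(\mathbb R^3)$ and $h_\varepsilon\rightharpoonup h$ in $L^{q_2}(\mathbb R^3)$, with $1/q_1+1/q_2=1/q<1$, then
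$$g_\varepsilon\mathsf R_{ij}h_\varepsilon-h_\varepsilon\mathsf R_{ij}g_\varepsilon\rightharpoonup g\mathsf R_{ij}h-h\mathsf R_{ij}g\quad\text{in }L^q.$$

Put $m_\varepsilon=\rho_\varepsilon u_\varepsilon$ and $\mathbb T_\varepsilon=m_\varepsilon\otimes u_\varepsilon-\mathbb S(\nabla u_\varepsilon)$. In Theorems A and B the energy inequality gives uniform bounds for
$$\rho_\varepsilon\in L^\infty L^\gamma,\quad u_\varepsilon\in L^2H^1_0,\quad m_\varepsilon\in L^\infty L^{3/2}\cap L^2L^2,\quad\mathbb T_\varepsilon\in L^1L^{3/2}.\tag{8}$$

**Lemma 1.** *Let $\gamma\ge3$, $3\le q<\infty$, and let $\mathcal O\subset\Omega_\varepsilon$ be a Lipschitz domain. Let $\varphi\in L^\infty_tW_0^{1,q}(\mathcal O)$ have compact support in $(0,T)$ and $\partial_t\varphi\in L^2L^2$. Then $\varphi$ is admissible in the momentum equation if either $\operatorname{div}\varphi$ is bounded or $p(\rho_\varepsilon)\in L^{q'}_{\rm loc}(0,T;L^{q'}(\mathcal O))$.*

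*Proof.* First let $\varphi$ be independent of time. Take $\phi_j\in C_c^\infty(\mathcal O)$ converging to $\varphi$ in $W^{1,q}$. In the first case, replace $\phi_j$ by $\phi_j+\mathcal B_{\mathcal O}(g_j-\operatorname{div}\phi_j)$, where $g_j\in C_c^\infty$ have mean zero and converge boundedly a.e. to $\operatorname{div}\varphi$. In both cases we obtain the equation for $\frac d{dt}\int m_\varepsilon\cdot\varphi$ in $\mathcal D'(0,T)$.

After mollification in time, this equation holds at each $t$ for all such $\varphi$. Insert $\varphi(t)$, integrate by parts in $t$, and remove the mollification using (8). ∎

### 2.2 A restriction operator

Fix a radial $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline B_2$. Fix a radial $\omega\in C_c^\infty(B_4\setminus\overline B_3)$ with $\omega\ge0$ and $\int\omega=1$. With $A=B_4\setminus\overline B_2$, define
$$\mathcal R\varphi=(1-\chi)\varphi+\mathcal B_A\Big(\nabla\chi\cdot\varphi-\omega\int\nabla\chi\cdot\varphi\Big).$$
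Then $\mathcal R\varphi=0$ on $B_2$ and $\mathcal R\varphi=\varphi$ outside $B_4$.

Given $b\in[a,\varepsilon/4)$, let $\mathcal R_\varepsilon$ apply $\mathcal R$ around each $x_k$ in the variable $(x-x_k)/b$. Write
$$A_k=x_k+bA,\qquad N_k=B(x_k,4b),\qquad N=\bigcup_kN_k,$$
$$\chi_k=\chi\Big(\frac{\cdot-x_k}b\Big),\qquad\omega_k=b^{-3}\omega\Big(\frac{\cdot-x_k}b\Big),\qquad\chi^\varepsilon=\sum_k\chi_k .$$
Direct computation gives
$$\operatorname{div}\mathcal R_\varepsilon\varphi=(1-\chi^\varepsilon)\operatorname{div}\varphi+\sum_k\omega_k\int\chi_k\operatorname{div}\varphi,\qquad\nabla\mathcal R_\varepsilon\varphi=(1-\chi^\varepsilon)\nabla\varphi+Z_\varepsilon\varphi.\tag{9}$$
Here $Z_\varepsilon\varphi$ vanishes outside $\bigcup A_k$ and involves no derivative of $\varphi$. By (T2) and scaling, for $1<q<\infty$,
$$\|\mathcal R_\varepsilon\varphi-\varphi\|_q\le C\|\varphi\|_{L^q(N)},\qquad\|Z_\varepsilon\varphi\|_{L^q(A_k)}\le Cb^{3/q-1}\|\varphi\|_{L^\infty(N_k)}.\tag{10}$$

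### 2.3 Choice of the shell

**Lemma 2.** *In Theorem A one can choose $b\ge a$ with $b/\varepsilon^3\to0$ and*
$$\Gamma_\varepsilon:=\int_0^T\sum_k\|\rho_\varepsilon\|_{L^3(A_k)}\|u_\varepsilon\|^2_{L^6(A_k)}\,dt\to0 .$$
*In Theorem B, $\Gamma_\varepsilon\to0$ with $b=a$.*

*Proof.* Let $u\in H^1(\Omega)$ have mean $U_k$ on $B(x_k,\varepsilon)$. The Sobolev, Hardy and Poincaré inequalities on this ball give
$$\|u-U_k\|_6^2+\int\frac{|u-U_k|^2}{|x-x_k|^2}\le C\|\nabla u\|_2^2,\qquad|U_k|^2\le C\varepsilon^{-3}\|u\|_2^2.\tag{11}$$
The shells $A_{k,j}=x_k+2^jaA$ are disjoint. By scaling,
$$\|u\|^2_{L^6(A_{k,j})}\le C\int_{A_{k,j}}\Big(|\nabla u|^2+\frac{|u|^2}{|x-x_k|^2}\Big).$$
If $2^{J+1}a<\varepsilon$, summing and using (11) yields
$$\sum_{j=0}^{J-1}\sum_k\|u\|^2_{L^6(A_{k,j})}\le C(1+2^J\sigma_\varepsilon)\|u\|_{H^1(\Omega)}^2 .$$

In Theorem A choose $J\to\infty$ with $2^J\sigma_\varepsilon\to0$, and integrate in time. Since $\rho_\varepsilon$ is bounded in $L^\infty L^3$, some $b=2^ja$ with $j<J$ gives $\Gamma_\varepsilon\le C/J$.

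In Theorem B take $J=1$ and use $\|\rho_\varepsilon\|_{L^3(A_k)}\le Ca^{1-3/\gamma}$. ∎

## 3. Compactness: proof of Theorem A and of (4)–(5)

We treat both theorems together, with $b$ from Lemma 2. Note that $|N|\to0$. We pass to subsequences freely, and bars denote weak limits.

**Step 1: an equation on $\Omega$.** Define
$$\pi_\varepsilon=(1-\chi^\varepsilon)p(\rho_\varepsilon)+\sum_k\chi_k\int\omega_kp(\rho_\varepsilon),\qquad\mathcal F_\varepsilon(\varphi)=\int_Q\mathbb S(\nabla u_\varepsilon):Z_\varepsilon\varphi .$$
The function $\pi_\varepsilon\ge0$ is bounded in $L^\infty L^1$ and equals $p(\rho_\varepsilon)$ outside $N$. By (9), $\int p(\rho_\varepsilon)\operatorname{div}\mathcal R_\varepsilon\varphi=\int\pi_\varepsilon\operatorname{div}\varphi$.

Let $\varphi$ have compact support in time, bounded divergence, and finite norm
$$\|\varphi\|_Y=\|\varphi\|_{L^\infty W_0^{1,6}(\Omega)}+\|\partial_t\varphi\|_{L^2L^3}.$$
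By Lemma 1 with $\mathcal O=\Omega\setminus\bigcup\overline B(x_k,b)$, we may test with $\mathcal R_\varepsilon\varphi$. This gives
$$\int_Q\big(m_\varepsilon\cdot\partial_t\varphi+\mathbb T_\varepsilon:\nabla\varphi+\pi_\varepsilon\operatorname{div}\varphi+\rho_\varepsilon f\cdot\varphi\big)=\mathcal F_\varepsilon(\varphi)+\mathrm{Err}_\varepsilon(\varphi),\tag{12}$$
where
$$\mathrm{Err}_\varepsilon(\varphi)=\int_Q\Big(m_\varepsilon\cdot(I-\mathcal R_\varepsilon)\partial_t\varphi+\chi^\varepsilon\mathbb T_\varepsilon:\nabla\varphi+\rho_\varepsilon f\cdot(I-\mathcal R_\varepsilon)\varphi-m_\varepsilon\otimes u_\varepsilon:Z_\varepsilon\varphi\Big).$$
Use (8) and (10), with $q=3$ on each $A_k$ for the last term. We obtain
$$|\mathrm{Err}_\varepsilon(\varphi)|\le C\big(|N|^{1/6}+\Gamma_\varepsilon\big)\|\varphi\|_Y=o(1)\|\varphi\|_Y .$$
For fixed $\varphi\in C_c^\infty([0,T)\times\Omega)$, (12) holds with $\int m_{0\varepsilon}\cdot\varphi(0)$ added on the left and an error $o(1)$.

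By (10) with $q=2$,
$$|\mathcal F_\varepsilon(\varphi)|^2\le C\int_0^Tb\sum_k\|\varphi\|^2_{L^\infty(N_k)}\,dt.\tag{13}$$
So $\mathcal F_\varepsilon$ converges weakly-$*$ in $C(\overline Q)^*$ to some $F$. In Theorem A, $F=0$. In Theorem B, $|\langle F,\varphi\rangle|^2\le C\int_Qn|\varphi|^2$, so $F\in L^2(Q)$ and $F=0$ a.e. on $\{n=0\}$.

**Step 2: equi-integrability of $\pi_\varepsilon$.** Let $\beta(\rho)=(1+\rho)^{1/2}$ and $\beta_j=\beta/(1+\beta/j)$. For $0\le\psi\in C_c^\infty(0,T)$ take
$$\varphi=\psi\,\mathcal B_\Omega\Big(\beta_j(\rho_\varepsilon)-\frac1{|\Omega|}\int_\Omega\beta_j(\rho_\varepsilon)\Big).$$
Uniformly in $j$ and $\varepsilon$, $\beta_j(\rho_\varepsilon)$ is bounded in $L^\infty L^6$. By (T1), its time derivative is bounded in $L^2(W^{1,3/2})^*$. Thus $\|\varphi\|_Y\le C_\psi$ by (T2).

Inserting $\varphi$ in (12) and letting $j\to\infty$ gives $\int_Q\psi\pi_\varepsilon\beta(\rho_\varepsilon)\le C_\psi$. Let $q_0=1+1/(2\gamma)$. Since $\chi^\varepsilon=0$ on $\operatorname{supp}\omega_k$, Jensen's inequality gives
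$$\int_Q\psi\pi_\varepsilon^{q_0}\le C\int_Q\psi(1-\chi^\varepsilon)p(\rho_\varepsilon)^{q_0}\le C_\psi .$$
Together with the $L^\infty L^1$ bound, this shows that $\pi_\varepsilon$ is equi-integrable on $Q$. Hence $\pi_\varepsilon\rightharpoonup\bar\pi$ in $L^1(Q)$.

**Step 3: products.** The continuity equation gives $\rho_\varepsilon\to\rho$ in $C_w([0,T];L^\gamma)$, hence in $C([0,T];H^{-1})$. Therefore $m_\varepsilon\rightharpoonup\rho u$.

For $\phi\in C_c^\infty(\Omega)$, the estimates of Step 1 show that $\int m_\varepsilon\cdot\mathcal R_\varepsilon\phi$ is bounded in $W^{1,1}(0,T)$. It differs from $\int m_\varepsilon\cdot\phi$ by $o(1)$ uniformly in time, so the latter is precompact in $L^2(0,T)$. Since $L^{3/2}$ embeds compactly in $H^{-1}$,
$$m_\varepsilon\to\rho u\quad\text{in }L^2(0,T;H^{-1}(\Omega)).\tag{14}$$
It follows that $m_\varepsilon\otimes u_\varepsilon\to\rho u\otimes u$ in distributions. Expanding the square also gives
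$$\int_Q\rho_\varepsilon|u_\varepsilon-u|^2\to0.\tag{15}$$
So the limit satisfies the continuity equation and (5), with the stated data and with $\bar\pi$ in place of $p(\rho)$.

**Step 4: effective viscous flux.** Let $\beta\in C^1$ be nondecreasing and eventually constant, with $\beta(0)=0$. Set
$$\beta_\varepsilon=\beta(\rho_\varepsilon),\qquad g_\varepsilon=(\rho_\varepsilon\beta'(\rho_\varepsilon)-\beta_\varepsilon)\operatorname{div}u_\varepsilon,\qquad\mathcal A=\nabla\Delta^{-1}.$$
By (T1), $\partial_t\mathcal A\beta_\varepsilon=-\mathsf R(\beta_\varepsilon u_\varepsilon)-\mathcal Ag_\varepsilon$, and $\beta_\varepsilon\to\bar\beta$ in $C_w([0,T];L^q)$ for all $q<\infty$. Hence $\mathcal A\beta_\varepsilon\to\mathcal A\bar\beta$ uniformly on $\overline Q$, and $\partial_t\mathcal A\bar\beta=-\mathsf R(\bar\beta u)-\mathcal A\bar g$.

For $\psi\in C_c^\infty(Q)$, the fields $\varphi_\varepsilon=\psi\mathcal A\beta_\varepsilon$ are bounded in $Y$ and have bounded divergence. Test (12) with $\varphi_\varepsilon$, test the limit equation with $\varphi=\psi\mathcal A\bar\beta$, and compare. Write the viscous term as $\int\nu\operatorname{div}u\operatorname{div}\varphi+\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi$.

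- We have $\mathrm{Err}_\varepsilon(\varphi_\varepsilon)\to0$. By uniform convergence, $\mathcal F_\varepsilon(\varphi_\varepsilon)\to\int F\cdot\varphi$, and all terms containing the undifferentiated factor $\mathcal A\beta_\varepsilon$ converge to their counterparts.
- The term $\int\psi m_\varepsilon\cdot\mathcal Ag_\varepsilon$ converges by (14), since $\psi\mathcal Ag_\varepsilon$ converges weakly in $L^2H_0^1$.
- The remaining inertial terms equal $\int u_\varepsilon^j\,[\psi m^i_\varepsilon\mathsf R_{ij}\beta_\varepsilon-\beta_\varepsilon\mathsf R_{ij}(\psi m_\varepsilon^i)]$. The bracket is bounded in $L^\infty L^{4/3}$. By (14) and (T4) it converges weakly to its counterpart for a.e. $t$, hence strongly in $L^2H^{-1}$.

What remains is
$$\nu\big(\overline{\beta\operatorname{div}u}-\bar\beta\operatorname{div}u\big)=\overline{\pi\beta}-\bar\pi\bar\beta .$$
The sequence $\pi_\varepsilon$ is equi-integrable and equals $p(\rho_\varepsilon)$ off a set of vanishing measure. Thus $\bar\pi$ and $\overline{\pi\beta}$ are the averages of $p$ and $p\beta$ under the Young measure of $\rho_\varepsilon$. The right side is therefore the covariance of two nondecreasing functions, and is nonnegative.

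Let $\beta$ increase to the identity. The $L^3$ bound on $\rho_\varepsilon$ gives $\overline{\rho\operatorname{div}u}\ge\rho\operatorname{div}u$.

**Step 5: conclusion.** Apply (T1) to $\rho_\varepsilon$ and to $\rho$, and use (2). For a.e. $\tau$,
$$\int(\overline{\rho\log\rho}-\rho\log\rho)(\tau)=-\int_0^\tau\!\!\int(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u)\le0 .$$
By strict convexity the Young measure is a Dirac mass. This gives (4) and $\bar\pi=p(\rho)$. The energy inequality passes to the limit by (2), (14) and lower semicontinuity. Theorem A and the assertions (4)–(5) of Theorem B are proved. ∎

## 4. The friction force: proof of (6) and (7)

Throughout this section $b=a$ and $\kappa=1-3/\gamma>0$. For $R\ge1$ write
$$\zeta_R=\chi(\cdot/R),\qquad\omega^R=R^{-3}\omega(\cdot/R),\qquad D_R=B_{4R}\setminus K .$$

### 4.1 Exterior problems

We have $\|w\|^2=\mu\|\nabla w\|_2^2+(\nu-\mu)\|\operatorname{div}w\|_2^2$. Since $|K|>0$, the space $\mathcal H$ is a Hilbert space, and
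$$|w_\infty|+\|w-w_\infty\|_6\le C\|w\|,\qquad\|w\|_{L^6(B_r)}\le Cr^{1/2}\|w\|\quad(r\ge1).\tag{16}$$
The subspace $\mathcal H_0=\{w_\infty=0\}$ is the closure of $C_c^\infty(D)$.

For a constant vector $e$, the field $\mathcal Re\in\mathcal H$ is solenoidal and equals $e$ at infinity. So all three minimization problems have solutions. Let $w^e$ and $w_S^e$ be the minimizers for $\mathcal C_L(e)$ and $\mathcal C_S(e)$. Then $w^e\perp\mathcal H_0$ and $\|w_S^e-w^e\|^2=\mathcal C_S(e)-\mathcal C_L(e)$.

Define $L:L^2(D)\to\mathcal H_0$ by $\mathfrak a(Lg,z)=\int g\operatorname{div}z$ for all $z\in\mathcal H_0$. Then
$$\mathfrak a(Lg,w)=\int g\operatorname{div}(w-w^{w_\infty})\qquad(w\in\mathcal H).\tag{17}$$
Let $L_Rg$ be the orthogonal projection of $Lg$ onto $H_0^1(D_R)$.

**Lemma 3.**

1. *The map $\operatorname{div}:\mathcal H_0\to L^2(D)$ is onto.*
2. *There are linear maps $S_R:L^2(D_R)\to H_0^1(D_R)$ with $\operatorname{div}S_Rg=g-\omega^R\int g$ and $\|S_Rg\|\le C\|g\|_2$, where $C$ is independent of $R$.*
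3. *Both $S_R$ and $L_R$ are bounded $L^q(D_R)\to W_0^{1,q}(D_R)$ for $2\le q<\infty$, and $H^1(D_R)^*\to L^2(D_R)$.*
4. *For fixed $m$, $L_R\to L$ in operator norm on $L^2(D_m)$ as $R\to\infty$.*

*Proof.* (1) Extend $g$ by zero and let $z=\nabla\Delta^{-1}g$. Since $\int_{D_1}\operatorname{div}(\chi z)=-\int_K\operatorname{div}z=0$, the field $(1-\chi)z+\mathcal B_{D_1}\operatorname{div}(\chi z)$ is well defined. It lies in $\mathcal H_0$ and has divergence $g$.

(2) The function $\tilde g=g-\omega^R\int g$ has mean zero and $\|\tilde g\|_2\le C\|g\|_2$. Repeat the construction in (1), starting from the rescaled Bogovskiĭ solution in $B_{4R}$. This solves $\operatorname{div}z=\tilde g$ in $H_0^1(D_R)$ with a uniform bound. Let $S_Rg$ be the solution of least norm, which solves the Stokes problem with divergence $\tilde g$.

(3) The first bound is (T3). For the second, let $\xi\in L^2$. If $\phi$ solves the Lamé problem with force $\xi$, then $\int L_Rg\cdot\xi=\int g\operatorname{div}\phi$. If $q_\xi$ is the Stokes pressure for the force $\xi$, then $\int S_Rg\cdot\xi=-\int\tilde g\,q_\xi$. Both $\operatorname{div}\phi$ and $q_\xi$ are bounded in $H^1$ by $C_R\|\xi\|_2$.

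(4) The map $g\mapsto(1-\zeta_{2m})Lg$ is compact from $L^2(D_m)$ to $\mathcal H_0$. Indeed, if $g_j\rightharpoonup0$, then $z_j=Lg_j\to0$ in $L^2_{\rm loc}$, and
$$0=\mathfrak a\big(z_j,(1-\zeta_{2m})^2z_j\big)=\|(1-\zeta_{2m})z_j\|^2+o(1).$$
The projections onto $H_0^1(D_R)$ converge strongly to the identity of $\mathcal H_0$, and they fix $\zeta_{2m}Lg$ for $R\ge2m$. The claim follows. ∎

**Lemma 4.** *For $e\ne0$ we have $\mathcal C_+(e)<\mathcal C_S(e)$. For $K=\overline B_1$ and $|e|=1$,*
$$\mathcal C_L(e)=6\pi\mu\frac{2\nu}{2\nu+\mu},\qquad\mathcal C_+(e)\le6\pi\mu\frac{8\nu}{8\nu+\mu}.$$

*Proof.* By Lemma 3(1) there is $q\in L^2(D)$ with $\mathfrak a(w_S^e,z)=\int q\operatorname{div}z$ on $\mathcal H_0$. This Stokes pressure is harmonic. Its spherical means for $r>1$ have the form $c_1+c_2/r$, and they vanish because $q\in L^2$.

Suppose $q\ge0$. Then $q=0$ outside $B_1$, and hence in $D$ by analyticity. So $w_S^e$ is harmonic and equals $(1-\phi_K)e$, where $\phi_K\in L^6$ is the capacitary potential of $K$. Solenoidality gives $e\cdot\nabla\phi_K=0$ in $\mathbb R^3$, hence $\phi_K=0$. This contradicts $\phi_K=1$ on $K$.

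Thus $q_-=\max(-q,0)\not\equiv0$. Choose $z\in\mathcal H_0$ with $\operatorname{div}z=q_-$. For $t>0$ the field $w_S^e+tz$ is admissible for $\mathcal C_+(e)$, and its energy is $\mathcal C_S(e)-2t\|q_-\|_2^2+O(t^2)$. This proves the strict inequality.

For the ball, $\mathcal C_S(e)=6\pi\mu$ by Stokes' formula. With $\lambda=\mu/\nu$ and $r=|y|>1$, Kelvin's fundamental solution and a potential dipole give
$$w^e=e-\frac3{4+2\lambda}\Big[(1+\lambda)\frac er+(1-\lambda)\frac{(e\cdot y)y}{r^3}+\frac{1-\lambda}3\Big(\frac e{r^3}-\frac{3(e\cdot y)y}{r^5}\Big)\Big].$$
The first two terms in the bracket carry the force $8\pi\mu e$. Hence
$$\mathcal C_L(e)=\frac{12\pi\mu}{2+\lambda},\qquad\operatorname{div}w^e=d\,\frac{e\cdot y}{r^3},\qquad d=\frac{3\lambda}{2+\lambda}.$$
The curl-free field $z_0=d(r-1)y/r^3$ lies in $\mathcal H_0$ and has divergence $d/r^2$. So for $t\ge0$ the field
$$w^e+(1-t)(w_S^e-w^e)+tz_0$$
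has nonnegative divergence. Its three summands are orthogonal, because $w^e\perp\mathcal H_0$, while $z_0$ is odd and $w_S^e-w^e$ is even. Moreover,
$$\|w_S^e-w^e\|^2=\frac{6\pi\mu\lambda}{2+\lambda},\qquad\|z_0\|^2=4\pi\nu d^2=\frac{36\pi\mu\lambda}{(2+\lambda)^2}.$$
The choice $t=(2+\lambda)/(8+\lambda)$ gives the energy $48\pi\mu/(8+\lambda)$. ∎

It remains to prove (6).

### 4.2 Localization at a point

Let $\ell=\varepsilon/(8a)$, and let $U_k(t)$ be the mean of $u_\varepsilon(t)$ on $B(x_k,\varepsilon)$. Define the following functions of $y$, depending on $(t,k)$:
$$v=U_k+\zeta_{2\ell}\big(u_\varepsilon(t,x_k+ay)-U_k\big),\qquad\varrho=\rho_\varepsilon(t,x_k+ay),\qquad P=a\,p(\varrho)\ge0 .$$
Then $v\in\mathcal H$, $v_\infty=U_k$, and $v$ is the rescaled velocity on $B_{4\ell}$. By Poincaré's and Hölder's inequalities,
$$a\sum_k\int_0^T(1+\|v\|^2)\,dt\le C,\qquad\|a\varrho\|_{L^3(B_r)}=\|\rho_\varepsilon\|_{L^3(B(x_k,ar))}\le C(ar)^\kappa.\tag{18}$$

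For $\psi\in C_c^\infty(Q)$ and $X=X(t,k)$, write $[\psi,X]=a\sum_k\int\psi(t,x_k)X\,dt$. Along a subsequence we have the following.

- $[\psi,1]\to\int_Q\psi n$.
- The measures $[\,\cdot\,,\|v\|^2]$ converge weakly-$*$ to a finite measure $\mathfrak d$.
- $[\psi,\mathfrak a(v,\mathcal Re)]\to\int_Q\psi F\cdot e$. Indeed, by (13) we may replace $\psi$ by $\psi(t,x_k)$ on $N_k$ in $\mathcal F_\varepsilon(\psi e)$.
- For $\psi\ge0$ and $U\in\mathbb R^3$, we have $\limsup\,[\psi,|v_\infty-U|]\le C\int_Q\psi(|u-U|+\mathfrak g)$. Here $\mathfrak g$ is the weak $L^2$ limit of $|u_\varepsilon-u|$.

By (4) and (15), $\int_Q\rho\mathfrak g=0$. So $\mathfrak g=0$ a.e. on $\{\rho>0\}$.

On $\{n=0\}$, (6) holds because $F=0$. Almost every point $(t_0,x_0)$ of $\{\rho>0,\ n>0\}$ is a Lebesgue point of $n,F,u,\mathfrak g$ at which $\mathfrak g=0$ and $\mathfrak d$ has finite upper density. Fix such a point and put
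$$U=u(t_0,x_0),\qquad G=F(t_0,x_0)/n(x_0).$$
Let $\psi_h$ be a standard mollifier of radius $h$ centred at $(t_0,x_0)$. Define an expectation on $(0,T)\times I_\varepsilon$ by
$$\mathbb EX=[\psi_h,X]/[\psi_h,1].$$
By a diagonal argument we can let $h=h_\varepsilon\to0$ so slowly that $h\ge1/|\log\varepsilon|$, $[\psi_h,1]\to n(x_0)$, and
$$\mathbb E\|v\|^2\le C,\qquad\mathbb E|v_\infty-U|\to0,\qquad\mathbb E\,\mathfrak a(v,\mathcal Re)\to G\cdot e.\tag{19}$$
Below, $\psi=\psi_h(t,x_k)$, so that $|\psi|+|\partial_t\psi|\le Ch^{-5}$.

On $B_{4\ell}$ the renormalized continuity equation becomes
$$a\partial_t\beta(\varrho)+\operatorname{div}(\beta(\varrho)v)+(\varrho\beta'(\varrho)-\beta(\varrho))\operatorname{div}v=0.\tag{20}$$
For admissible $z$ vanishing outside $D_\ell$, the momentum equation becomes
$$\int\psi\Big[\mathfrak a(v,z)-\int P\operatorname{div}z\Big]dt=\iint a\varrho\,\big[v\cdot a\partial_t(\psi z)+\psi\,v\otimes v:\nabla z+\psi\,af\cdot z\big].\tag{21}$$

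### 4.3 The microscopic pressure

**Lemma 5.** *Let $\beta\in C^1([0,\infty))$, possibly depending on $\varepsilon$, with $\beta$ and $\rho\beta'$ bounded. Fix $1\le m\le R$ and set*
$$g=\zeta_m\beta(\varrho)|_D,\qquad\Lambda=\operatorname*{ess\,sup}_{t,k}\big\||\beta(\varrho)|+\varrho|\beta'(\varrho)|\big\|_{L^3(D_m)} .$$
*For small $\varepsilon$, with $C_0$ independent of $m$,*
$$\mathbb E\int Pg\le C_0\big(\mathbb E\|g\|_2^2\big)^{1/2}+C_mh^{-5}\varepsilon^\kappa\Lambda,\tag{22}$$
$$\Big|\mathbb E\Big[\mathfrak a(v,L_Rg)-\int P\operatorname{div}L_Rg\Big]\Big|\le C_Rh^{-5}\varepsilon^\kappa\Lambda.\tag{23}$$

*Proof.* We have $\|g\|_3\le\Lambda$. Equation (20) holds across $K$, where $v=0$, so it gives
$$\|a\partial_tg\|_{H^1(D_R)^*}\le C_R\Lambda\|v\| .$$
By Lemma 3(3), both $z=S_mg$ and $z=L_Rg$ satisfy $\|z\|_{W^{1,3}}\le C\Lambda$ and $\|a\partial_tz\|_2\le C\Lambda\|v\|$. By (16), (18) and Hölder's inequality, the spatial integral on the right of (21) is at most
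$$Ch^{-5}\varepsilon^\kappa\Lambda(1+\|v\|^2).\tag{24}$$
Here $C$ depends on $m$ in the first case and on $R$ in the second.

The test function $\psi L_Rg$ is admissible by the second case of Lemma 1. Indeed, $\Omega_\varepsilon$ is now a Lipschitz domain. The argument of §3, Step 2, applied directly to (1) with $\mathcal B_{\Omega_\varepsilon}$, gives $p(\rho_\varepsilon)\in L^{q_0}_{\rm loc}(0,T;L^{q_0})$ for each fixed $\varepsilon$. Summing (24) with (18) proves (23).

For (22), use
$$z=S_mg+c\,\Phi,\qquad c=\int g,\qquad\Phi=\nabla\Delta^{-1}(\omega^m-\omega^\ell).$$
The radial field $\Phi$ is supported in $\{3m\le|y|\le4\ell\}$, with $|\Phi|\le C|y|^{-2}$ and $|\nabla\Phi|\le C|y|^{-3}$. The divergence $\operatorname{div}z=g-c\,\omega^\ell$ is bounded, so $\psi z$ is admissible. Since $|c|\le Cm^{3/2}\|g\|_2$ and $\|\Phi\|\le Cm^{-3/2}$, we have $\|z\|\le C\|g\|_2$ uniformly in $m$.

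Next, $|c|\le C_m\Lambda$ and $|a\partial_tc|\le C_m\Lambda\|v\|$. On a dyadic shell $|y|\sim r$,
$$\|\Phi\|_2\le Cr^{-1/2},\qquad\|\nabla\Phi\|_3\le Cr^{-2},\qquad\|\Phi\|_{3/2}\le C .$$
By (16) and (18), the contribution of $c\Phi$ on this shell to the spatial integral in (21) is at most $C_mh^{-5}(ar)^\kappa\Lambda(1+\|v\|^2)$. Summing over dyadic $r\le4\ell$ gives (24) again.

Finally,
$$\mathbb E\Big[|c|\int P\omega^\ell\Big]\le C_m\Lambda h^{-4}\,a\,\sigma_\varepsilon\int_Qp(\rho_\varepsilon)\le C_m\Lambda h^{-4}a .$$
Together with (19), this proves (22). ∎

**Local equi-integrability.** Let $X=1+a\varrho^\gamma$, which is comparable to $1+P$, and let $\theta=\kappa/12$. Apply (22) to $\beta=X^\theta/(1+X^\theta/j)$. Since $\int_{D_m}X\le C_ma^{-2}$, we have $\Lambda\le C_ma^{-2\theta}\le C_m\varepsilon^{-\kappa/2}$, uniformly in $j$. Letting $j\to\infty$ gives
$$\mathbb E\int_D\zeta_mPX^\theta\le C_0\Big(\mathbb E\int_D\zeta_mX^{2\theta}\Big)^{1/2}+o(1).$$
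The right side is finite for each $\varepsilon$. Young's inequality now yields
$$\limsup_{\varepsilon\to0}\ \mathbb E\int_D\zeta_mP^{1+\theta}\le C_m.\tag{25}$$

**Square integrability in the limit.** Let $\operatorname{Lim}$ denote the limit along a fixed free ultrafilter on our sequence of $\varepsilon$. By (25) and the Riesz representation theorem, there is a Radon measure $\varpi$ on $\overline D\times[0,\infty)$ such that
$$\operatorname{Lim}\mathbb E\int_D\Psi(y,P(y))\,dy=\int\Psi(y,s)\,d\varpi$$
for all bounded continuous $\Psi$ with bounded support in $y$.

Choose $\tau_m\in C^1([0,\infty))$ with $\tau_m(0)=0$, $\tau_m'\in C_c((0,\infty))$ and $0\le\tau_m'\uparrow1$. Take $\beta(\rho)=\tau_m(ap(\rho))$. Since $\rho p'(\rho)/p(\rho)\to\gamma$ as $\rho\to\infty$, for fixed $m$ we have
$$\varrho\beta'(\varrho)=\gamma P\tau_m'(P)+o(1)\quad\text{uniformly}.\tag{26}$$
In particular $\Lambda\le C_m$. The function $g_m=\zeta_m\tau_m(P)$ satisfies $g_m^2\le Pg_m$. So (22) gives $\operatorname{Lim}\mathbb E\|g_m\|_2^2\le C_0^2$, and Fatou's lemma gives
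$$\int s^2\,d\varpi\le C_0^2.\tag{27}$$

**The limiting pressure.** We use the usual ultraproduct construction. For a Hilbert space $\mathcal X$, consider sequences $(X_\varepsilon)$ of $\mathcal X$-valued functions of $(t,k)$ with $\sup_\varepsilon\mathbb E\|X_\varepsilon\|_{\mathcal X}^2<\infty$. Equip them with the form $\operatorname{Lim}\mathbb E(X_\varepsilon,X'_\varepsilon)_{\mathcal X}$, factor out null sequences, and complete.

The resulting Hilbert space $\widehat{\mathcal X}$ contains $\mathcal X$ as the constants, and bounded linear maps act on it termwise. We write $(\cdot,\cdot)$ for the inner product of $\widehat{L^2(D)}$, and keep $\mathfrak a$ and $\|\cdot\|$ for $\widehat{\mathcal H}$. By (19), $v\in\widehat{\mathcal H}$.

The map $\Psi\mapsto\Psi(\cdot,P)$ extends to an isometry $J:L^2(\varpi)\to\widehat{L^2(D)}$. By (27) we may define
$$\Pi=J(s)=\lim_{m\to\infty}g_m .$$
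It has the following properties.

**(P1)** $(\Pi,\phi)\ge0$ for $0\le\phi\in L^2(D)$. This holds because $g_m\ge0$.

**(P2)** $\operatorname{Lim}\mathbb E\int P\phi_\varepsilon=(\Pi,\phi)$ if the $\phi_\varepsilon$ vanish outside a fixed $D_R$ and are bounded in each $L^q$, $q<\infty$, uniformly in $(\varepsilon,t,k)$. Indeed, (25) implies $\operatorname{Lim}\mathbb E\int_{D_R}|P-g_m|^{1+\theta/2}\to0$ as $m\to\infty$.

**(P3)** $(\Pi,\operatorname{div}w^{v_\infty})=(\Pi,\operatorname{div}w^U)$. With $g_m$ in place of $\Pi$, this follows from $\|g_m\|_2\le C_m$ and $\mathbb E|v_\infty-U|\to0$. Then let $m\to\infty$.

### 4.4 The pressure does no work

**Lemma 6.** *We have $(\Pi,\operatorname{div}v)=0$ and $\|L\Pi\|^2=-(\Pi,\operatorname{div}w^U)$.*

*Proof.* Test (20), for $\beta(\varrho)=\tau_m(P)$, with $\psi\zeta_R$. After averaging, the time derivative contributes at most $C_{m,R}\,ah^{-5}\to0$. Put $\vartheta_m(s)=\gamma s\tau_m'(s)-\tau_m(s)$. By (26),
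$$\big(J(\zeta_R\vartheta_m),\operatorname{div}v\big)=\operatorname{Lim}\mathbb E\int\tau_m(P)\,v\cdot\nabla\zeta_R .$$
Split $v=(v-v_\infty)+(v_\infty-U)+U$. The middle part contributes zero by (19). For the other two, use
$$\|(v-v_\infty)\cdot\nabla\zeta_R\|_2\le\|v-v_\infty\|_6\|\nabla\zeta_R\|_3\le C\|v\|,\qquad\tau_m(s)\le\min(s,C_ms^2).$$
The absolute value of the right side is then at most
$$C\Big(\int_{|y|\ge R}s^2\,d\varpi\Big)^{1/2}+\frac{C_m|U|}R\int s^2\,d\varpi .$$
By (27) this tends to zero as $R\to\infty$. Now $|\vartheta_m(s)|\le\gamma s$ and $\vartheta_m(s)\to(\gamma-1)s$. Dominated convergence in $L^2(\varpi)$, first in $R$ and then in $m$, gives $(\Pi,\operatorname{div}v)=0$.

By (23) and (P2),
$$\mathfrak a(v,L_Rg_m)=(\Pi,\operatorname{div}L_Rg_m).$$
Let $R\to\infty$, using Lemma 3(4), and then let $m\to\infty$. This gives
$$\mathfrak a(v,L\Pi)=(\Pi,\operatorname{div}L\Pi)=\|L\Pi\|^2 .$$
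By (17) and (P3), the left side equals $(\Pi,\operatorname{div}v)-(\Pi,\operatorname{div}w^U)$. ∎

### 4.5 End of the proof of Theorem B

For every $w\in\mathcal H$,
$$G\cdot w_\infty=\mathfrak a(v,w)-(\Pi,\operatorname{div}w).\tag{28}$$
For $w=\mathcal Re$ this is (19). For $w\in C_c^\infty(D)$ it follows from (21), (18) and (P2). These fields span a dense subspace of $\mathcal H$.

We have $\mathfrak a(v,w^e)=\operatorname{Lim}\mathbb E[e\cdot M_Lv_\infty]=e\cdot M_LU$. So (28) with $w=w^e$ gives
$$(G-M_LU)\cdot e=-(\Pi,\operatorname{div}w^e).\tag{29}$$
Put $v^*=w^U+L\Pi$. By orthogonality, Lemma 6 and (29),
$$\|v^*\|^2=\mathcal C_L(U)+\|L\Pi\|^2=G\cdot U.\tag{30}$$
In particular $G\cdot U\ge\mathcal C_L(U)$.

By (17) and (29), every $w\in\mathcal H$ satisfies
$$\mathfrak a(v^*,w)=G\cdot w_\infty+(\Pi,\operatorname{div}w).\tag{31}$$
Let $w$ be the minimizer for $\mathcal C_+(U)$. By (P1), (30) and (31),
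$$\|v^*\|^2\le\mathfrak a(v^*,w)\le\|v^*\|\,\mathcal C_+(U)^{1/2}.$$
Hence $G\cdot U\le\mathcal C_+(U)$.

Finally, (31) with $w=w_S^e$ gives $(G-M_LU)\cdot e=\mathfrak a(L\Pi,w_S^e-w^e)$. Since $\|L\Pi\|^2\le\mathcal C_S(U)-\mathcal C_L(U)$, the Cauchy–Schwarz inequality yields
$$|G-M_LU|\le|M_S-M_L|\,|U| .$$
This proves (6) at $(t_0,x_0)$. Lemma 4 gives the remaining assertions. ∎

## 5. Proof of Theorem C

Take $b=a$, $W=\mathcal R_\varepsilon V$ and $w=W-u_\varepsilon$. Drop the index $\varepsilon$ on $\rho$, $u$ and $\sigma$.

By (T2) with $q>3$, the field $W$ is $C^1$. It vanishes on $\partial\Omega$ and near the holes. By (9) and scaling,
$$|W-V|+|\partial_t(W-V)|+|\operatorname{div}(W-V)|+a|\nabla(W-V)|\le C\mathbf 1_N,\qquad|N|\le C\sigma a^2.\tag{32}$$
In particular $\|W-V\|_{H^1}^2\le C\sigma$.

Let $\mathcal E=\int_\Omega\frac12\rho|w|^2+H(\rho|r)$. Define $p(\rho|r)$ in the same way as $H(\rho|r)$. Since $\gamma>2$,
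$$|\rho-r|^2+|\rho-r|^\gamma+|p(\rho|r)|\le CH(\rho|r).$$
Hölder's inequality gives
$$\frac1a\int_N\rho\le C\Big(\sigma+\int H(\rho|r)\Big),\qquad\frac1a\|\rho\|_{L^{3/2}(N_k)}\le C\Theta,\qquad\Theta:=a+(a^{\gamma-3}\mathcal E)^{1/\gamma}.\tag{33}$$
The first bound shows that $\mathcal E+\sigma$ and $E_\varepsilon+\sigma$ are comparable. By (11), $\sum_k\|w\|^2_{L^6(N_k)}\le C\|\nabla w\|_2^2$. So the second bound gives
$$\frac1a\int_N\rho|w|^2\le C\Theta\|\nabla w\|_2^2.\tag{34}$$

Finite energy weak solutions satisfy the relative energy inequality [FJN]. It follows by testing the momentum equation with $W$, and the continuity equation with $|W|^2/2$ and $H'(r)$. For a.e. $\tau$ it reads
$$\mathcal E(\tau)+\int_0^\tau\!\!\int\mathbb S(\nabla w):\nabla w\le\mathcal E(0)+\int_0^\tau\mathcal I\,dt,$$
where
$$\begin{aligned}\mathcal I=\int_\Omega\Big[&\rho(\partial_tW+u\cdot\nabla W-f)\cdot w+\mathbb S(\nabla W):\nabla w+(r-\rho)\partial_tH'(r)\\&+\nabla H'(r)\cdot(rW-\rho u)-(p(\rho)-p(r))\operatorname{div}W\Big].\end{aligned}$$
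The classical solution satisfies
$$\partial_tV+V\cdot\nabla V-f=\tfrac1r\operatorname{div}\mathbb S(\nabla V)-\nabla H'(r),\qquad(\partial_t+V\cdot\nabla)H'(r)=-p'(r)\operatorname{div}V .$$
Substituting these identities and $u=W-w$ gives
$$\begin{aligned}\mathcal I=\int_\Omega\Big[&\rho\big(\partial_t(W-V)+W\cdot\nabla W-V\cdot\nabla V-w\cdot\nabla W\big)\cdot w\\
&+\tfrac{\rho-r}r\operatorname{div}\mathbb S(\nabla V)\cdot w+\mathbb S(\nabla(W-V)):\nabla w\\
&-p(\rho|r)\operatorname{div}W+(\rho-r)\big(p'(r)\operatorname{div}(V-W)+(V-W)\cdot\nabla H'(r)\big)\Big].\end{aligned}$$
By (32), the three lines are bounded respectively by
$$C\mathcal E+\frac Ca\int_N\rho(1+|w|^2),\qquad C(\mathcal E+\sigma)^{1/2}\|\nabla w\|_2,\qquad C(\mathcal E+\sigma).$$
Using (33), (34) and Young's inequality, we obtain for a.e. $\tau$
$$\mathcal E(\tau)+\frac\mu4\int_0^\tau\|\nabla w\|_2^2\le\mathcal Y(\tau):=C\delta_\varepsilon+C\int_0^\tau\mathcal E+\int_0^\tau\Big(C\Theta-\frac\mu4\Big)_+\|\nabla w\|_2^2 .$$

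The function $\mathcal Y$ is continuous and nondecreasing. There is $c_*>0$ such that, for small $\varepsilon$, the last integrand vanishes as long as $\mathcal Y\le c_*a^{3-\gamma}$. On that interval Gronwall's lemma gives $\mathcal Y\le C\delta_\varepsilon e^{CT}$.

Since $\delta_\varepsilon=o(a^{3-\gamma})$, the threshold $c_*a^{3-\gamma}$ is never reached. The bound therefore holds on $[0,T]$. Together with (32) and (33), this proves the estimate.

For restricted data, $E_\varepsilon(0)\le C|N|$, so $\delta_\varepsilon\le C\varepsilon^{\alpha-3}$. The two hypotheses then follow from $\alpha>3$ and $\alpha(\gamma-2)>3$. ∎

## References

- [Al] G. Allaire, Homogenization of the Navier–Stokes equations in open sets perforated with tiny holes I, II, *Arch. Ration. Mech. Anal.* 113 (1990).
- [BLMO] P. Bella, F. Lemming, R. Marziani, F. Oschmann, Brinkman's law as Γ-limit of compressible low Mach Navier–Stokes equations and application to randomly perforated domains, arXiv:2505.11213.
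- [BO] P. Bella, F. Oschmann, Homogenization and low Mach number limit of compressible Navier–Stokes equations in critically perforated domains, *J. Math. Fluid Mech.* 24 (2022), 79.
- [Br] M. Bravin, Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two, arXiv:2208.11166.
- [DFL] L. Diening, E. Feireisl, Y. Lu, The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier–Stokes system, *ESAIM COCV* 23 (2017).
- [FJN] E. Feireisl, B. J. Jin, A. Novotný, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system, *J. Math. Fluid Mech.* 14 (2012).
- [FN] E. Feireisl, A. Novotný, *Singular Limits in Thermodynamics of Viscous Fluids*, Birkhäuser, 2009.
- [FNN] E. Feireisl, Y. Namlyeyeva, Š. Nečasová, Homogenization of the evolutionary Navier–Stokes system, *Manuscripta Math.* 149 (2016).
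- [FNP] E. Feireisl, A. Novotný, H. Petzeltová, On the existence of globally defined weak solutions to the Navier–Stokes equations, *J. Math. Fluid Mech.* 3 (2001).
- [Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
- [HNO] R. M. Höfer, Š. Nečasová, F. Oschmann, Quantitative homogenization of the compressible Navier–Stokes equations towards Darcy's law, arXiv:2403.12616.
- [Li] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2*, Oxford, 1998.
- [LS] Y. Lu, S. Schwarzacher, Homogenization of the compressible Navier–Stokes equations in domains with very tiny holes, *J. Differential Equations* 265 (2018); arXiv:1703.06421.
- [NS] A. Novotný, I. Straškraba, *Introduction to the Mathematical Theory of Compressible Flow*, Oxford, 2004.
- [OP] F. Oschmann, M. Pokorný, Homogenization of the unsteady compressible Navier–Stokes equations for adiabatic exponent γ>3, *J. Differential Equations* 377 (2023); arXiv:2302.13789.
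- [OW] F. Oschmann, F. Wendt, Homogenization of a relaxed compressible viscous two-phase fluid model in a domain with very tiny holes, arXiv:2608.17560.
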